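\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\bS}{\mathbb S}
\newcommand{\I}{\mathrm I}
\newcommand{\na}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\q}{\mathsf q}
\newcommand{\p}{\mathsf p}
\newcommand{\les}{\lessapprox}
\newcommand{\nw}{[\![w]\!]}
\newcommand{\hp}{\hat\varphi}
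\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Active liquid crystals with small adiabatic exponent]
{Global Weak Solutions for the Compressible Active Liquid Crystal System with Small Adiabatic Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Beris--Edwards system for compressible active liquid crystals with pressure $\rho^\gamma$ in a bounded three-dimensional domain. Chen, Majumdar, Wang and Zhang constructed global weak solutions for $\gamma>\frac32$. For $\gamma>\frac98$, we construct global weak solutions for all data of finite energy. For $1<\gamma<\frac98$ and all regular data, we construct infinitely many global finite-energy weak solutions; their energy jumps at $t=0$ and obeys the energy inequality afterwards. The exponent $\frac98$ is sharp for weak sequential stability, which holds above it and fails below it, already for the isentropic Navier--Stokes equations.
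\end{abstract}

\maketitle

\section{Introduction}

An active nematic is a suspension of elongated particles that align with their neighbours and convert stored energy into motion. Bacterial suspensions and mixtures of microtubules and molecular motors are typical examples \cite{Mar}. A common continuum description couples the flow to a Landau--de Gennes order parameter and to the concentration of the particles, and represents the activity by an additional stress \cite{GMCH}.

We study the compressible model of Chen, Majumdar, Wang and Zhang \cite{CMWZ} in $\cO_T=(0,T)\times\cO$, where $\cO\subset\R^3$ is a bounded domain:
\begin{align}
&\del_t c+u\cdot\na c=D_0\Delta c,\label{c}\\
&\del_t\rho+\dv(\rho u)=0,\label{rho}\\
&\del_t(\rho u)+\dv(\rho u\otimes u)+\na\rho^\gamma=\dv\bS,\label{u}\\
&\del_tQ+u\cdot\na Q+Q\Omega-\Omega Q=\Gamma H.\label{Q}
\end{align}
Here $c$ is the concentration, $\rho$ the density, $u$ the velocity, and $\Omega=\frac12(\na u-\na u^\top)$. The order parameter $Q$ takes values in the space $S_0^3$ of symmetric traceless matrices, and
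\begin{align*}
H&=\Delta Q-\tfrac12(c-c_*)Q+b\big(Q^2-\tfrac13|Q|^2\I\big)-c_*|Q|^2Q,\\
\bS&=\mu\na u+(\mu+\nu)(\dv u)\I+\mathrm F(Q)\I-\na Q\odot\na Q+(Q\Delta Q-\Delta Q\,Q)+\sigma_*c^2Q,
\end{align*}
with $\mathrm F(Q)=\frac12|\na Q|^2+\frac12|Q|^2+\frac{c_*}4|Q|^4$ and $(\na Q\odot\na Q)_{ij}=\del_iQ:\del_jQ$. The constants $D_0,\Gamma,\mu,\nu,c_*$ are positive, and $b,\sigma_*\in\R$. The initial and boundary conditions are
\begin{equation}\label{ibc}
(c,\rho,\rho u,Q)|_{t=0}=(c_0,\rho_0,m_0,Q_0),\qquad (u,\del_nc,\del_nQ)|_{\del\cO}=0,
\end{equation}
where
\begin{equation}\label{data}
\begin{gathered}
c_0\in H^1(\cO),\quad 0<\underline c\le c_0\le\bar c,\qquad Q_0\in H^1(\cO;S_0^3),\\
0\le\rho_0\in L^\gamma(\cO),\qquad m_0=0\ \text{on }\{\rho_0=0\},\qquad |m_0|^2/\rho_0\in L^1(\cO).
\end{gathered}
\end{equation}
Put $G=\Delta Q-Q-c_*|Q|^2Q$. Smooth solutions satisfy $\frac{d}{dt}E+\cD=\cW$, where
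\begin{align*}
E&=\int_\cO\Big(\frac12c^2+\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}+\mathrm F(Q)\Big)dx,\\
\cD&=D_0\|\na c\|_{L^2}^2+\mu\|\na u\|_{L^2}^2+(\mu+\nu)\|\dv u\|_{L^2}^2+\Gamma\|G\|_{L^2}^2,\\
\cW&=\int_\cO\Big(\frac12c^2\dv u-\sigma_*c^2Q:\na u-\Gamma(H-G):G\Big)dx.
\end{align*}

The main theorem of \cite{CMWZ} gives a global weak solution for $\gamma>\frac32$. The passive system had been treated in \cite{WXY}; see \cite{LMWW} for stationary flows and \cite{BMN} for dissipative solutions. When $Q=0$ and $c$ is constant, \eqref{c}--\eqref{Q} reduces to the isentropic Navier--Stokes equations, and $\frac32$ is the threshold of the theory of Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. For these equations the threshold has recently been lowered twice. Hong, Peng and Zhu \cite{HPZ} reached $\gamma>\frac43$ on the torus, and remarked that their method extends to bounded domains. Liu and Zhang \cite{LZ} reached $\gamma>\frac98$ in $\R^3$. It is natural to ask whether the theory extends to every $\gamma>1$. We show that its compactness principle does not extend below $\frac98$, and that global solutions nevertheless exist in that range.

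\begin{Definition}\label{def}
We call $(c,\rho,u,Q)$ a \emph{weak solution} of \eqref{c}--\eqref{ibc} if:
\begin{enumerate}
\item[(i)] $\underline c\le c\le\bar c$ and $c\in L^2_tH^1_x$; $0\le\rho\in L^\infty_tL^\gamma_x$; $u\in L^2_tH^1_{0,x}$ and $\rho|u|^2\in L^\infty_tL^1_x$; $Q\in L^\infty_tH^1_x\cap L^2_tH^2_x$ takes values in $S_0^3$, and $\sqrt t\,Q\in L^\infty(\cO_T)$.
\item[(ii)] Equations \eqref{c}--\eqref{Q} and conditions \eqref{ibc} hold in the weak sense. Equation \eqref{rho} holds in $[0,T)\times\R^3$ when $(\rho,u)$ is extended by zero.
\item[(iii)] For every $g\in C^1([0,\infty))$ that is constant for large arguments,
\[
\del_tg(\rho)+\dv(g(\rho)u)+(\rho g'(\rho)-g(\rho))\dv u=0
\]
holds in the same sense, with initial value $g(\rho_0)$.
\end{enumerate}
\end{Definition}

We use the energy inequality in two forms, where $E_0$ is the energy of the data:
\begin{gather}
E(t)+\int_0^t\cD\,ds\le E_0+\int_0^t\cW\,ds\qquad\text{for a.e. }t\in(0,T),\label{E1}\\
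\frac{d}{dt}E+\cD\le\cW\qquad\text{in the sense of distributions on }(0,T).\label{E2}
\end{gather}
By Young's inequality, a weak solution satisfying \eqref{E2} is a finite-energy weak solution in the sense of \cite[Definition 1.1]{CMWZ}. Our first result concerns general data.

\begin{Theorem}\label{thm1}
Let $\gamma>\frac98$, and let $\cO$ be of class $C^{2+\alpha}$, $\alpha>0$. For all data \eqref{data} and all $T>0$, problem \eqref{c}--\eqref{ibc} has a weak solution satisfying \eqref{E1}.
\end{Theorem}

We call data \eqref{data} \emph{regular} if they are smooth in $\bar\cO$, $\rho_0>0$ in $\bar\cO$, $m_0$ has compact support, and $(c_0,Q_0)$ is compatible to all orders with the Neumann conditions. The last condition holds, for example, if $(c_0,Q_0)$ is constant near $\del\cO$. There is no restriction on size.

\begin{Theorem}\label{thm2}
Let $1<\gamma<\frac98$, and let $\cO$ be smooth. For all regular data and all $T>0$, problem \eqref{c}--\eqref{ibc} has infinitely many weak solutions satisfying \eqref{E2}, with $\rho\in C([0,T];L^\gamma)$, $u\in C([0,T];H^1_0)$ and $c,Q\in C([0,T];H^2)$.
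\end{Theorem}

The change of method at $\frac98$ is forced by the equations.

\begin{Theorem}\label{thm3}
Let $\cO$ be smooth. Consider sequences of weak solutions that are bounded in the norms of Definition {\rm\ref{def}(i)} and whose initial densities converge in $L^1(\cO)$.
\begin{enumerate}
\item[(i)] If $\gamma>\frac98$, every such sequence has a subsequence converging weakly to a weak solution.
\item[(ii)] If $1<\gamma<\frac98$, let $\bar\rho\in C^\infty(\bar\cO)$ be positive and nonconstant. There is such a sequence, satisfying both \eqref{E1} and \eqref{E2}, with $Q_n=0$, $c_n$ constant, and $(\rho_n,u_n)\to(\bar\rho,0)$ in $C([0,T];L^\gamma\times H^1_0)$. Its limit does not solve \eqref{u}.
\end{enumerate}
\end{Theorem}

\begin{Remark}
These results fall short of existence with \eqref{E1} for all data and all $\gamma>1$. The value $\gamma=\frac98$ is not covered. In Theorem \ref{thm2} the data are regular and the energy jumps upward at $t=0$. Such a jump is allowed by the definition in \cite{CMWZ}, but not by \eqref{E1}. In Theorem \ref{thm1} we do not claim \eqref{E2}, because our interior estimates do not exclude concentration of energy on $\del\cO$.
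\end{Remark}

The proofs of Theorems \ref{thm1} and \ref{thm3}(i) follow the plan of Liu and Zhang \cite{LZ}. The exponent $\frac98$, the reduction to a fractional bound on the momentum, and the use of a projected form of Serre's determinant inequality \cite{Serre} are theirs. We give a short local version of the estimate that accepts any square integrable stress, and show that $\bS$ is such a stress for positive times.

The main new part is the construction behind Theorems \ref{thm2} and \ref{thm3}(ii). A droplet of mass $r$, radius $r$ and speed $r^{-1/2}$ has energy and dissipation of order one. Its pressure pushes outward with force $r^{2-2\gamma}$. In unit time its path can fill the domain with spacing $r^{1/4}$. A nonnegative stress that passes this force on to neighbouring parts of the path therefore has size $r^{9/4-2\gamma}$, which is small exactly when $\gamma<\frac98$. These neighbouring parts are visited at different times, so momentum has to be stored in between. We store it in a hierarchy of slower droplets.

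The iteration uses subsolutions and a prescribed energy, as in De Lellis and Sz\'ekelyhidi \cite{DS}; an initial energy jump occurs in the same way in Wiedemann's theorem for the Euler equations \cite{Wie}. Concentrated building blocks were used for viscous flows in \cite{BV}, and moving ones in \cite{BCK}. Positive definite stresses and divergence-free majorants also appear in the recent non-uniqueness result \cite{NU} for the compressible Navier--Stokes equations.

In \S2 we prove the a priori estimates, and in \S3 we prove Theorems \ref{thm1} and \ref{thm3}(i). In \S4 we reduce Theorems \ref{thm2} and \ref{thm3}(ii) to a single perturbation step, which is carried out in \S5. Appendix \ref{app} collects the auxiliary results.

\section{The Dissipation Principle and A Priori Estimates}

We begin with the solutions of the problem with artificial pressure.

\begin{Proposition}\label{approx}
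Let $\gamma>1$ and $\beta>\max\{6,\gamma\}$. For small $\delta>0$, there is a weak solution with pressure $P=\rho^\gamma+\delta\rho^\beta$ and data $(c_0,\rho_{0,\delta},m_{0,\delta},Q_0)$ that satisfies \eqref{E1}, with $\frac{\delta}{\beta-1}\int\rho^\beta$ added to the energy. As $\delta\to0$, we have $(\rho_{0,\delta},m_{0,\delta})\to(\rho_0,m_0)$ in $L^\gamma\times L^1$, the initial energies tend to $E_0$, and the norms in Definition {\rm\ref{def}(i)} and $\|P\|_{L^\infty_tL^1_x}$ stay bounded.
\end{Proposition}

\begin{proof}
Regularize the data as in \cite[\S5]{CMWZ}, with $\delta\le\rho_{0,\delta}\le\delta^{-1/(2\beta)}$ so that the energies converge. Take the solution of \cite[Proposition 4.1]{CMWZ}. Its construction uses $\gamma>\frac32$ only through the bound on $\rho$ in $L^\infty_tL^\gamma_x$. For fixed $\delta$, the density is bounded in $L^\infty_tL^3_x$. Hence $\gamma$ may be replaced by $3$ in the integrability exponents, and the condition on $\beta$ becomes $\beta>\max\{6,\gamma\}$.

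At the Galerkin level, multiply \eqref{c}, \eqref{u} and \eqref{Q} by $c$, $u$ and $-G$. The cancellations in \cite[\S2, \S3.2]{CMWZ} give \eqref{E1}. This inequality survives the limits. Indeed, $E$ and $\int\cD$ are weakly lower semicontinuous, and each term of $\cW$ is the product of a strongly and a weakly convergent sequence in $L^2$. Since $\cW\le\frac12\cD+C(1+E)$ and $\|\Delta Q\|_{L^2}\le\|G\|_{L^2}$, Gronwall's inequality gives the energy bounds.

Finally, at the Galerkin level $u$ is Lipschitz in $x$, and $Q:(Q\Omega-\Omega Q)=0$ gives
\begin{equation}\label{max}
(\del_t+u\cdot\na-\Gamma\Delta)|Q|^2\le C-\Gamma c_*|Q|^4,\qquad \del_n|Q|^2=0.
\end{equation}
The function $C'(1+1/t)$ is a supersolution for large $C'$, independent of $u$. Thus $|Q|^2\le C'(1+1/t)$, and this bound passes to the limits.
\end{proof}

Until the end of \S3 we consider any family of weak solutions with pressure $P=\rho^\gamma+\delta\rho^\beta$, $\delta\ge0$, that is bounded as in Proposition \ref{approx}. All estimates are uniform over the family, and $m=\rho u$.

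\begin{Lemma}\label{stress}
For every $t_0>0$, $\bS$ is bounded in $L^2((t_0,T)\times\cO)$. Moreover, $\dv\bS=\dv S$ for a symmetric tensor $S$ with the same property.
\end{Lemma}

\begin{proof}
For $t>t_0$, $Q$ is bounded and $\|\na Q\|_{L^4}^2\le C\|Q\|_{L^\infty}\|Q\|_{H^2}$. This bounds $\bS$. Extend $\bS$ by zero, put $z=\Delta^{-1}\dv\bS$, and take $S=\na z+\na z^\top-(\dv z)\I$.
\end{proof}

\begin{Proposition}\label{frac}
Let $\gamma>\frac98$ and $0<2\sigma<\frac{8\gamma-9}{4\gamma+1}$. For every $\chi\in C_c^\infty(\cO_T;[0,1])$, $\chi m$ is bounded in $L^2(0,T;H^{-1+\sigma}(\R^3))$.
\end{Proposition}

\begin{proof}
Choose $\tilde\chi\in C_c^\infty(\cO_T;[0,1])$ equal to one on the support of $\chi$. Let $\phi_r$ be the standard spatial mollifier, $0<r\le1$, so that $\phi_r+r|\na\phi_r|\le C\phi_{2r}$. Put
\[
\rho_r=\phi_r*(\chi\rho),\qquad m_r=\phi_r*(\chi m),\qquad e_r=\phi_r*(\chi\rho|u|^2).
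\]
Fix $\ve>0$. We divide the proof into four steps.

\smallskip
1. For $|v|\le1$, put $\del_v=\del_t+v\cdot\na$, $n=\rho(u-v)$ and $\Pi=\rho(u-v)\otimes(u-v)+P\I$. Then
\begin{equation}\label{frame}
\del_v\rho+\dv n=0,\qquad \del_vn+\dv(\Pi-S)=0,\qquad \rho+|n|\le C(1+\tr\Pi).
\end{equation}
For compactly supported $F$, write $F^v(x)=\int F(t,x+tv)\,dt$. Then $\widehat{F^v}(\xi)=\hat F(-v\cdot\xi,\xi)$, and
\[
|\xi|\int_{|v|\le1}|\hat F(-v\cdot\xi,\xi)|^2dv\le\pi\int_\R|\hat F(s,\xi)|^2ds.
\]
By Lemma \ref{stress}, we can therefore choose $v$, depending on the solution, so that $\Sigma=(\tilde\chi|S|)^v$ satisfies $\|\Sigma\|_{H^{1/2}}\le C$.

\smallskip
2. Let $M_i$ be the supremum of $\phi_{2r}*\Sigma$ over the variable $x_i$. The one-dimensional Sobolev inequality gives $\|M_i\|_{L^2(\R^2)}\le C\|\phi_{2r}*\Sigma\|_{H^{1/2+\ve}}\le Cr^{-\ve}$. Let $\zeta\ge0$ be a fixed cutoff equal to one on a ball containing all the supports, and define
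\[
B=\phi_{2r}*\big(\tilde\chi(\Pi-S)\big)^v+2\zeta\,\mathrm{diag}(M_1,M_2,M_3)\ \ge\ \phi_{2r}*\big(\tilde\chi(\Pi+|S|\I)\big)^v.
\]
By \eqref{frame} and $\del_iM_i=0$, we have $\|\dv B\|_{L^1}\le Cr^{-\ve}$. Every eigenvalue of $B$ is at least $P_*=\phi_{2r}*(\tilde\chi P)^v$, so $\det B\ge\frac13P_*^2\tr B$. Lemma \ref{serre} and $\int P_*\le C$ yield
\begin{equation}\label{det}
\int P_*(1+\tr B)^{1/2}dx\le Cr^{-2\ve}.
\end{equation}

\smallskip
3. Since $m=n+\rho v$, \eqref{frame} gives $|\del_vm_r|\le Cr^{-1}\phi_{2r}*\big(\tilde\chi(1+\tr\Pi+|S|)\big)$. Integrating along lines, and using Jensen's inequality for $\rho_r$, we obtain
\[
\sup_t|m_r(t,x+tv)|\le Cr^{-1}(1+\tr B(x)),\qquad \int\rho_r^\gamma(t,x+tv)\,dt\le CP_*(x).
\]
Hence \eqref{det} implies
\[
\iint|m_r|^{1/2}\rho_r^\gamma\,dx\,dt\le Cr^{-1/2-2\ve}.
\]

\smallskip
4. We have $|m_r|^2\le\rho_re_r$, $\int e_r\,dx\le C$ and $e_r\le Cr^{-3}$. Where $\rho_r>\Lambda$, it follows that $|m_r|^{3/2}\le Cr^{-9/4}\Lambda^{3/4-\gamma}\rho_r^\gamma$. Therefore
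\[
\iint|m_r|^2\le C\Lambda+C\Lambda^{3/4-\gamma}r^{-11/4-2\ve}.
\]
The choice $\Lambda=r^{-11/(4\gamma+1)}$ gives $r^2\iint|m_r|^2\le Cr^{\frac{8\gamma-9}{4\gamma+1}-2\ve}$. Multiply by $r^{-2\sigma}$ and sum over dyadic $r$, with $\ve$ small.
\end{proof}

\section{Passing to the Limit in the Artificial Pressure}

Let $\gamma>\frac98$. Let $(c_n,\rho_n,u_n,Q_n)$ be a bounded sequence as above, with $\delta_n\to0$ and $\rho_{0,n}\to\rho_0$ in $L^1$. We allow $\delta_n=0$. We pass to subsequences freely, denote the weak limits by $(c,\rho,u,Q)$, and mark the weak limits of composite quantities by a bar.

\subsection{The convective term}
The Aubin--Lions lemma gives $c_n\to c$ in $L^2(\cO_T)$ and $Q_n\to Q$ in $L^2_tH^1_x$. This suffices to pass to the limit in \eqref{c}, in \eqref{Q} and in $\bS$.

For $g$ as in Definition \ref{def}(iii), the renormalized equation gives $g(\rho_n)\to\overline{g(\rho)}$ in $C([0,T];L^p_{\rm weak})$ for all $p<\infty$. Hence $g(\rho_n)u_n\rightharpoonup\overline{g(\rho)}u$. Let $T_k(z)=kT_1(z/k)$, where $T_1$ is smooth and concave, with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$. Since
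\[
\|(\rho_n-T_k(\rho_n))(1+|u_n|)\|_{L^1}\le Ck^{(1-\gamma)/2},
\]
the limit of $m_n$ is $m=\rho u$. By convexity, $\rho|u|^2\in L^\infty_tL^1_x$.

By Proposition \ref{frac}, equation \eqref{u} and the Aubin--Lions lemma, for some $\sigma\in(0,1)$,
\begin{equation}\label{strongm}
\chi m_n\to\chi m\qquad\text{in }L^2_tH^{-1+\sigma}_x.
\end{equation}
Pairing with $u_n$ gives $\rho_nu_n\otimes u_n\to\rho u\otimes u$ in distributions. Here we use that the duality pairing of $f\in L^1\cap H^{-1}$ and $v\in H^1$ equals $\int fv$ whenever $fv\in L^1$, as one sees by truncating and mollifying $v$.

\subsection{On the integrability of the density}
Let $\cA=\na\Delta^{-1}$ and fix $p>3/\sigma$. Suppose that $f$ is bounded, has compact support, and solves $\del_tf+\dv(fu)=h\in L^2$. Testing the momentum equation with $\chi\cA f$ gives
\begin{equation}\label{test}
\begin{split}
\iint\chi(Pf-\bS:\na\cA f)={}&-\big\langle\chi m,\,[u_j,\del_j\cA]f+\cA h\big\rangle\\
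&-\iint\big(m\,\del_t\chi+(\rho u\otimes u+P\I-\bS)\na\chi\big)\cdot\cA f.
\end{split}
\end{equation}
To justify this, test first with $\chi\cA(\phi_r*f)$. The commutator is then replaced by
\[
[u_j,\del_j\cA](\phi_r*f)+\del_j\cA\big(u_j\,\phi_r*f-\phi_r*(u_jf)\big).
\]
The first term is bounded in $L^2_tH^{1-3/p}_x$ by Lemma \ref{comm}. The second is bounded in $L^2_tW^{1,2p/(p+2)}_x\subset L^2_tH^{1-3/p}_x$ by Friedrichs' lemma. We may thus let $r\to0$.

Let $\theta=\gamma/p$. Take $f=\chi g(\rho_n)$, where $g$ is eventually constant, $g(0)=1$ and $0\le g'(z)\le\theta(1+z)^{\theta-1}$. Then $f$ is bounded in $L^\infty_tL^p_x$ and $h$ in $L^2_tL^{2p/(p+2)}_x$, uniformly in $n$ and $g$. All terms of \eqref{test} except the first are therefore bounded. Letting $g\uparrow(1+z)^\theta$, we obtain
\[
\iint\chi^2P_n\rho_n^\theta\le C.
\]
Consequently, $\delta_n\rho_n^\beta\to0$ and $\rho_n^\gamma\rightharpoonup\overline{\rho^\gamma}$ in $L^1_{\rm loc}$. The limit solves \eqref{u} with pressure $\overline{\rho^\gamma}$.

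\subsection{The effective viscous flux}
Apply \eqref{test} to $f_n=\chi T_k(\rho_n)$, and to the limit equation with $f=\chi\overline{T_k(\rho)}$. The right-hand sides converge: $\cA f_n\to\cA f$ locally uniformly, the second argument of the bracket converges weakly in $L^2_tH^{1-3/p}_{\rm loc}$, and \eqref{strongm} holds.

On the left, the antisymmetric tensor $Q\Delta Q-\Delta Q\,Q$ drops out because $\na\cA f$ is symmetric. The other nonviscous terms of $\bS_n$ converge in measure, hence in $L^{3/2}_{\rm loc}$. For the viscous term we use
\[
\iint\chi\na u:\na\cA f=\iint\chi f\dv u+\iint u\cdot\big(f\na\chi-(\na\cA f)\na\chi\big),
\]
in which the last integral converges. We conclude that, a.e. in $\cO_T$,
\begin{equation}\label{flux}
\overline{\rho^\gamma T_k(\rho)}-\overline{\rho^\gamma}\;\overline{T_k(\rho)}
=(2\mu+\nu)\big(\overline{T_k(\rho)\dv u}-\overline{T_k(\rho)}\dv u\big).
\end{equation}

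\subsection{Strong convergence of the density}
We now argue as in \cite{FNP}. By convexity of $z^\gamma$ and concavity of $T_k$, the left-hand side of \eqref{flux} dominates the weak limit of $|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}$. The integral of the right-hand side is at most $C\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_{L^2}$. Thus
\begin{equation}\label{osc}
\sup_k\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_{L^{\gamma+1}(\cO_T)}<\infty.
\end{equation}
Extend $(\rho_n,u_n)$ by $(\rho_{0,n},0)$ for $t<0$. Lemma \ref{renorm} then shows that the limit satisfies Definition \ref{def}(iii).

Let $L_k(z)=z\int_1^zT_k(s)s^{-2}ds$. This function differs from a linear one by an eventually constant function, so it is admissible after approximation near $z=0$. The renormalized equations and \eqref{flux} give
\[
\int_\cO\big(\overline{L_k(\rho)}-L_k(\rho)\big)(t)\,dx
\le\int_0^t\!\!\int_\cO\big(T_k(\rho)-\overline{T_k(\rho)}\big)\dv u .
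\]
As $k\to\infty$, $T_k(\rho)-\overline{T_k(\rho)}$ tends to zero in $L^1$, hence in $L^2$ by \eqref{osc}. Therefore $\overline{\rho\log\rho}=\rho\log\rho$. It follows that $\rho_n\to\rho$ in $L^1(\cO_T)$ and $\overline{\rho^\gamma}=\rho^\gamma$.

This proves Theorem \ref{thm3}(i). Applied to the solutions of Proposition \ref{approx}, it also proves Theorem \ref{thm1}, since \eqref{E1} passes to the limit as in that proposition.

\section{The Approximation by Smooth States}

From now on $1<\gamma<\frac98$ and $\cO$ is smooth. A \emph{state} is a smooth quadruple $(c,\rho,u,Q)$ on $[0,T]\times\bar\cO$ that has regular initial data, has $u=0$ near $\del\cO$, and satisfies \eqref{c}, \eqref{rho}, \eqref{Q} and \eqref{ibc}. Regular data and any such velocity with $u(0)=m_0/\rho_0$ determine a state. Indeed, the maximum principle and \eqref{max} bound $(c,Q)$ independently of $u$, and parabolic regularity applies. The \emph{residual} of a state is
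\[
\cE=\del_t(\rho u)+\dv(\rho u\otimes u)+\na\rho^\gamma-\dv\bS .
\]

\subsection{The cost of a force}
Let $d=4\,\mathrm{diam}\,\cO$, and let $\na^s$ denote the symmetric gradient. For $f\in L^1(\cO;\R^3)$, define
\[
\cC(f)=\inf_R\Big\{\int_\cO\tr R\,dx+d\,\|f+\dv R\|_{L^1(\cO)}\Big\}.
\]
The infimum is over symmetric $R\in C(\bar\cO)$ with $R\ge0$ and $\dv R\in L^1$. The functional $\cC$ is sublinear, and $0\le\cC(f)\le d\|f\|_{L^1}$.

\begin{Lemma}\label{cost}
The infimum does not change if $\|f+\dv R\|_{L^1}$ is required to be less than a given positive number. Moreover,
\[
\cC(f)\le\sup\Big\{\int_\cO f\cdot\varphi\,dx:\ \varphi\in C^\infty(\R^3;\R^3),\ |\varphi|\le d,\ \na^s\varphi\le\I\Big\}.
\]
\end{Lemma}

\begin{proof}
For $g\in C_c^\infty(\cO;\R^3)$, the diagonal tensor with entries $\int_\R|g_i|\,dx_i-\int_{-\infty}^{x_i}g_i$ is nonnegative and has divergence $-g$. Its trace has integral at most $d\|g\|_{L^1}$ over $\cO$. Adding it to $R$, with $g$ close to $f+\dv R$ in $L^1$, proves the first claim.

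By the Hahn--Banach theorem, there is $\varphi\in L^\infty(\cO)$ with $\int f\cdot\varphi=\cC(f)$ and $\int g\cdot\varphi\le\cC(g)$ for all $g$. Thus $|\varphi|\le d$. Taking $g=-\dv R$ with $0\le R\in C_c^\infty(\R^3)$ shows that the zero extension of $\varphi$ satisfies $\na^s\varphi\le\I$ in distributions. It remains to mollify $\varphi$.
\end{proof}

\subsection{The response of the concentration and the $Q$-tensor}
Fix a state and put $D_t=\del_t+u\cdot\na$. For $w\in C_c^\infty(\cO_T;\R^3)$, let
\[
\nw=\sup_t\big(\|w\|_{H^1}+\|D_tw\|_{W^{1,1}}\big).
\]
Primes refer to the state with the same data and with velocity $u+w$.

\begin{Lemma}\label{response}
Let $\nw\le1$. Then $\sup_t\|(c'-c,Q'-Q)\|_{H^2}\le C\nw$, and there are smooth matrix fields $a^{ij}$ such that
\[
\dv(\bS'-\bS)=\del_i\del_j(a^{ij}w)+f_1,\qquad |\del_i\del_j(a^{ij}w)|\le C|\na^2w|+f_2,
\]
with $\sup_t\|(f_1,f_2)\|_{L^1}\le C\nw$. The constant $C$ does not depend on $w$.
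\end{Lemma}

\begin{proof}
Let $Z=(c,Q)$ and $z=Z'-Z$. Recall that $Z'$ is uniformly bounded. There are a constant positive diagonal matrix $\mathbb D$, a bilinear map $B$ and a polynomial map $\Psi$ such that
\[
(\del_t-\mathbb D\Delta)z=F:=-u\cdot\na z-w\cdot\na Z'+B(\na w,Z')+B(\na u,z)+\Psi(Z')-\Psi(Z).
\]
We have $\|F\|_{L^2}\le C(\nw+\|z\|_{W^{1,4}})$. Lemma \ref{heat} and the singular Gronwall inequality give $\|z\|_{W^{1,4}}\le C\nw$. By elliptic regularity,
\[
\|z\|_{H^2}\le C(\nw+\|D_tz\|_{L^2}).
\]

Since $u=0$ near $\del\cO$, the function $D_tz$ satisfies the Neumann condition. It vanishes initially and solves $(\del_t-\mathbb D\Delta)D_tz=D_tF+O(|\na z|+|\na^2z|)$. The leading terms of $D_tF$ are bounded in $L^1$ by a constant times
\[
\|D_tw\|_{L^{3/2}}\|\na Z'\|_{L^3}+\|u+w\|_{L^6}\|\na D_tz\|_{L^{6/5}}+\|\na D_tw\|_{L^1}+\|\na w\|_{L^2}\|D_tZ'\|_{L^2}.
\]
As $W^{1,1}\subset L^{3/2}$ and $W^{1,6/5}\subset L^2$, the whole right-hand side is at most $C(\nw+\|D_tz\|_{W^{1,6/5}})$ in $L^1$. A second application of Lemma \ref{heat} gives
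\begin{equation}\label{zest}
\|D_tz\|_{W^{1,6/5}}+\|z\|_{H^2}\le C\nw.
\end{equation}

The polynomial terms of $H$ commute with $Q$. Hence \eqref{Q} yields, in terms of matrix commutators,
\[
\Gamma[Q',\Delta Q']=\big[Q',\,D_tQ'+w\cdot\na Q'+[Q',\Omega']\big].
\]
By \eqref{zest}, $\bS'-\bS$ therefore equals
\[
\mu\na w+(\mu+\nu)(\dv w)\I+\Gamma^{-1}[Q',[Q',\Omega'-\Omega]]
\]
up to an error of size $C\nw$ in $W^{1,1}$. This expression is linear in $\na w$, with coefficients polynomial in $Q'$ and thus bounded in $H^2$. Both remaining claims follow from the Leibniz rule.
\end{proof}

\subsection{The iteration}
The following proposition is proved in \S5.

\begin{Proposition}\label{step}
There is an absolute constant $c_1\in(0,1)$ with the following property. Fix a state and $\eta>0$. Let $R\in C([0,T]\times\bar\cO)$ be symmetric and positive definite, with $\dv R\in C([0,T];L^1)$. Then there is $w\in C_c^\infty(\cO_T;\R^3)$ such that, with $K(t)=\int_\cO\rho'|w|^2dx$ and for all $t$,
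\begin{gather}
\nw+\|\rho'-\rho\|_{L^\gamma}+\|\rho'w\|_{L^1}\le\eta,\label{s1}\\
\int_0^TK\,dt\ge c_1\int_0^T\!\!\int_\cO\tr R,\label{s2}\\
\cC(\cE')+K\le\int_\cO\tr R\,dx+d\,\|\cE+\dv R\|_{L^1}+\eta.\label{s3}
\end{gather}
\end{Proposition}

\begin{Theorem}\label{hp}
Fix a state with energy $E$ and residual $\cE$. Let $e\in C([0,T])$ satisfy $e>E+\frac12\cC(\cE)$ on $[0,T]$. Then the state is a limit in $C([0,T];H^2\times L^\gamma\times H_0^1\times H^2)$ of weak solutions with the same data, whose energy equals $e(t)$ for a.e. $t$.
\end{Theorem}

\begin{proof}
We construct states with $\cC(\cE_n)<2(e-E_n)$ on $[0,T]$. Given the $n$th state, use Lemma \ref{cost} and a partition of unity in time, and add a positive multiple of $\I$ depending on $t$. This gives $R$ as in Proposition \ref{step} with
\[
e-E_n\le\int_\cO\tr R\,dx,\qquad \int_\cO\tr R\,dx+d\,\|\cE_n+\dv R\|_{L^1}<2(e-E_n).
\]
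Apply Proposition \ref{step}. By \eqref{s1} and Lemma \ref{response}, $E_{n+1}-E_n-\frac12K\to0$ uniformly as $\eta\to0$. For small $\eta$, \eqref{s3} and \eqref{s2} give
\[
\cC(\cE_{n+1})<2(e-E_{n+1}),\qquad \int_0^T(e-E_{n+1})\le\Big(1-\frac{c_1}4\Big)\int_0^T(e-E_n).
\]
Thus $E_n\to e$ and $\cC(\cE_n)\to0$ in $L^1(0,T)$.

The increments can be made as small as we wish in the stated space, so the states converge to a limit arbitrarily close to the first one. By Fatou's lemma, $\iint\rho|u|^2$ is lower semicontinuous in that space. Taking the increments small enough, we can therefore also ensure that the limit satisfies
\[
\iint\rho|u|^2\ge\iint\rho_n|u_n|^2-\frac1n\qquad\text{for every }n.
\]
Then $\sqrt{\rho_n}u_n\to\sqrt\rho u$ in measure and the $L^2$ norms converge, so the convergence is strong in $L^2(\cO_T)$. Every term in the equations, including the renormalized ones, now converges. The residual tends to zero because $|\int\cE_n\cdot\varphi\,dx|\le C\|\varphi\|_{C^1}\cC(\cE_n)$ for $\varphi\in C_c^\infty(\cO)$. The limit has energy $e$.
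\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm2}}]
Take the state with the time-independent velocity $m_0/\rho_0$. Let $e(t)=e_0-\Lambda t$, where $\Lambda>\max_t(\cD-\cW)$ for this state and $e_0$ is large. For the solutions of Theorem \ref{hp} that are close enough to the state, we still have $\cD-\cW<\Lambda$. This is \eqref{E2}. Different values of $e_0$ give different solutions.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm3}(ii)}]
Apply Theorem \ref{hp} on $[0,T+1]$ to the state $(\underline c,\bar\rho,0,0)$, with $e(t)=e_0-t$ and $e_0$ large. All iterates have $c=\underline c$ and $Q=0$. We obtain solutions with $(\rho_n,u_n)\to(\bar\rho,0)$, $\cW=0$ and $\cD\le1$. Move the origin of time to a point $t_n\in(0,1)$ at which the energy equals $e(t_n)$. The shifted solutions satisfy \eqref{E1} and \eqref{E2}, whereas $\na\bar\rho^\gamma\ne0$.
\end{proof}

\section{The Construction of the Droplets}

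In this section we prove Proposition \ref{step}. Put
\[
\kappa=\frac{9-8\gamma}6\in\Big(0,\frac16\Big).
\]
The parameters are chosen in this order: a large absolute integer $J$; an integer $N\ge J/\kappa$; a small $\ve\ll1/N$; a small $\delta$; and an even integer $\la\to\infty$. We set $\tau=\la^{-J}$.

Constants $C$, and those implicit in $\sim$, may depend on everything except $\la$. Constants in $O(\ve)$ depend only on $\gamma$ and $\cO$. The symbol $o(1)$ refers to $\la\to\infty$, uniformly in $t$. We write $A\les B$ if $A\le C\la^{C_0}B$ with an \emph{absolute} exponent $C_0$, independent in particular of $J$ and $N$. Only finitely many such exponents occur, and $J$ is fixed so large that $A\les\tau^{1/8}$ implies $A=o(1)$.

\subsection{Reduction to small boxes}
Divide $[0,T]$ into intervals $I$ of length $\delta$, and $\R^3$ into cubic cells of side $\delta$. Consider an interval $I$ and a cell compactly contained in $\cO$. Let $R_*$ be the value of $R$ at the centre of their product. Let $\xi$ be a unit eigenvector for the largest eigenvalue of $R_*$, and put
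\[
a=\tfrac14\tr R_*,\qquad A_k=\xi\otimes\xi+(N+1-k)\ve\I .
\]
Let $\q_0$ be a cube of side $\delta/2$, concentric with the cell, with an edge parallel to $\xi$. Let $X(t,y)$ be the flow of $u$ that starts from the identity at the left endpoint of $I$.

The matrices $R_*-a\,\xi\otimes\xi$ are uniformly positive definite. For $\ve$ and then $\delta$ small, we therefore have
\begin{equation}\label{box}
|\na X-\I|+|\na^2X|\le\ve,\qquad \frac{a\,\na XA_0\na X^\top}{\det\na X}\le R\circ X\qquad\text{on }I\times\q_0,
\end{equation}
and the sum of $a|I||\q_0|$ over all boxes is at least $\frac1{64}\iint\tr R$. The images of the boxes under the flow are disjoint, and their number does not depend on $\la$. We describe the construction in one box and perform it in all of them at once.

\subsection{The cubes and their time slots}
For a cube $\q$, let $\q^\circ$ be the concentric cube with side smaller by the factor $1-2\ve$. The \emph{children} of $\q$ are the $\la^3$ equal cubes that tile $\q^\circ$. Starting from $\q_0$, we form the generations $k=0,\dots,N$, whose sides are $L_k\sim\la^{-k}$. Let $\chi_\q$ be a rescaled copy of a fixed cutoff with values in $[0,1]$, compactly supported inside $\q$ and equal to one near $\q^\circ$.

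Each cube of generation $k$ receives time intervals of length $\tau_k$, called its \emph{slots}. The slots of $\q_0$ are consecutive intervals of length $\tau_0=\tau$, as many as fit in the middle half of $I$. Given a slot of a cube $\p$, divide its concentric subinterval of relative length $1-4\ve$ into $2\la^3$ equal parts. Each child of $\p$ receives two of these parts, placed symmetrically about the centre. Thus $\tau_k\sim\tau L_k^3$, and the slots of one generation are disjoint.

Fix an even $\vartheta\in C_c^\infty((-\frac12,\frac12);[0,1])$ that equals one on $[-\frac12+\ve,\frac12-\ve]$ and has a smooth square root. On a slot of $\q$ with centre $t_*$, put
\[
\theta_\q(t)=\frac{a\tau}{2^k\tau_k}\,\vartheta\Big(\frac{t-t_*}{\tau_k}\Big),
\]
and put $\theta_\q=0$ elsewhere. Write $\theta_0=\theta_{\q_0}$. From now on, $\p$ denotes the parent of $\q$, $L$ is the side of $\q$, and $h=\la^{-4}L$. During a slot of $\q$, the function $\theta$ of each ancestor is at its maximum. Since $(1-2\ve)^3\le1-4\ve$,
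\begin{equation}\label{theta}
\theta_\q|\q|\le\theta_0|\q_0|,\qquad \theta_\q\le C\la^3\theta_\p,\qquad \int\theta_\q\,dt=\int\theta_0\,dt.
\end{equation}

On each slot of $\p$, the function $\theta_\q-\theta_\p$ has mean zero and is even about the centre. Hence there is a smooth $\Theta_\q$, supported in the slots of $\p$, with
\begin{equation}\label{Theta}
\ddot\Theta_\q=\theta_\q-\theta_\p,\qquad |\dot\Theta_\q|\le C\tau,\qquad |\Theta_\q|\les\tau^2L^3.
\end{equation}

Let $s=s_\q(t)$ be a regularized distance: a smooth function comparable to $\tau_k$ plus the distance from $t$ to the slots of $\q$, with $|\dot s|\le C$ and $|\ddot s|\le C/s$. We claim that
\begin{equation}\label{anc}
\frac\tau{s_\q(t)}\les1+\sum_{\q'\supsetneq\q}\theta_{\q'}(t).
\end{equation}
This is clear if the distance exceeds $\ve\tau$. Otherwise, let $j<k$ be the largest index for which it is at most $\ve\tau_j$. The ancestor $\q'$ of generation $j$ then has $\theta_{\q'}(t)\sim\tau/\tau_j$, while $s_\q(t)\ge\tau_{j+1}/C$. This proves \eqref{anc}.

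\subsection{The droplets}
Let $\phi(z)$ be the multiple of $\exp(-1/(1-|z|^2))$ on $|z|<1$ with integral one, and let $\phi_\ell(z)=\ell^{-3}\phi(z/\ell)$. A droplet with mass $M$, centre $y_i(t)$ and radius $\ell(t)$ has density and velocity
\[
\sigma_i=M\phi_\ell(y-y_i),\qquad v_i=\dot y_i+\frac{\dot\ell}\ell(y-y_i),
\]
so that $\del_t\sigma_i+\dv(\sigma_iv_i)=0$. Fix a smooth nondecreasing $\psi$ with $\psi(z)=z$ for $z\le\frac12$ and $\psi(z)=1$ for $z\ge1$. Put $\ell_*=\la^{-9}L$. We use two kinds of droplets.

\smallskip
\emph{Storing droplets.} Let $\q$ be of generation $k\ge1$. Let $z_i$ be the nodes of a cubic grid of mesh $h$, and let $\mathcal N_i$ be the trilinear nodal functions. Put
\[
g_i=-\int\mathcal N_i\,A_k\na\chi_\q\,dy,\qquad\text{so that}\quad|g_i|\le Ch^3/L.
\]
To each node with $g_i\ne0$ we attach the droplet
\begin{equation}\label{store}
M=\tau^{4/3}L^4,\qquad y_i=z_i+M^{-1}\Theta_\q g_i,\qquad \ell=\ell_*\psi(Ls/\ell_*).
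\end{equation}
By \eqref{Theta}, $|y_i-z_i|\les\tau^{2/3}L$, which is much smaller than $h$.

\smallskip
\emph{Running droplets.} Let $\q$ be of generation $N$, so that $L^\kappa\le C\tau$. Round off the corners of the $1$-periodic triangle wave with slopes $\pm2$ and range $[-\frac12,\frac12]$. This gives a smooth $Y$, with two strictly monotone branches per period, such that
\[
Y(\alpha+\tfrac12)=-Y(\alpha),\quad |Y|\le\tfrac12-2\ve,\quad |Y'|\le2,\quad |Y'|=2\ \text{ where }|Y|\le\tfrac12-3\ve.
\]
Tile the plane through the centre of $\q$ orthogonal to $\xi$ by squares of side $h$. Keep the squares in $\q$ whose distance from $\del\q$ is at least $2\ve L$. To the centre $z$ of each we attach $n=\la^4$ droplets:
\begin{equation}\label{run}
M=\tau^3L^4,\qquad y_i=z+LY(\Phi+i/n)\,\xi\quad(1\le i\le n),\qquad \ell=\ell_*\psi(Ls^{1+\kappa}/\ell_*).
\end{equation}
The phase $\Phi(t)$ starts from zero and solves
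\begin{equation}\label{phase}
4nML\dot\Phi^2=h^2\theta_\q .
\end{equation}
We take $\dot\Phi\ge0$ on the first slot of each symmetric pair and $\dot\Phi\le0$ on the second. Then $\Phi$ is smooth and vanishes outside the slots of $\p$.

\smallskip
Near both ends of $I$, each $\sigma_i$ equals one time-independent function $\sigma_i^0$, of radius $\ell_*$ and height $\les\tau$. The function $\hat\rho=(\rho\circ X)\det\na X$ does not depend on time. We define
\[
\hat\rho'=\hat\rho+\sum_i(\sigma_i-\sigma_i^0),\quad \hat w=\frac{\sum_i\sigma_iv_i}{\hat\rho'},\quad
\rho'\circ X=\frac{\hat\rho'}{\det\na X},\quad w\circ X=\na X\,\hat w,
\]
where the sums run over all droplets.

A \emph{family} consists of the droplets of one kind in one cube, and has $\les1$ members. Storing droplets stay near the support of $\na\chi_\q$, and running droplets stay well inside $\q^\circ$. Hence different families never meet, and $\hat\rho-\sum\sigma_i^0\ge\frac12\hat\rho$ for large $\la$. The perturbation is smooth and compactly supported in the box, and $(\rho',u+w)$ solves \eqref{rho}.

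\subsection{The size of the perturbation}
During the slots of $\p$, let $V=\tau^{-1/3}L^{-2}$ for a storing droplet and $V=\tau^{-3/2}L^{-2}$ for a running one. Let $V=0$ at other times. At each time $V\ne0$ for only $\les1$ droplets, and for these $s\les\tau L^3$. Put
\[
U=V+\ell/s,\qquad \varsigma=\min\{1,M\ell^{-3}\}.
\]
From \eqref{Theta} and \eqref{store}--\eqref{phase},
\begin{equation}\label{kin}
|\dot y_i|\les V,\qquad |\ddot y_i|\les U^2/\ell,\qquad |\dot\ell|\le C\ell/s,\qquad |\ddot\ell|\le C\ell/s^2.
\end{equation}

\begin{Lemma}\label{powers}
Every droplet satisfies
\begin{gather}
\frac M\ell\big(1+M\ell^{-3}\big)^{\gamma-1}+\frac{M\ell}{s^2}\les\tau^{1/8}L^2\,\frac\tau s,\label{p1}\\
\ell V^2\les\tau^{1/3},\qquad \frac{\varsigma\ell^3}{s^2}\les\tau^{4/9}L^3,\qquad
\varsigma\ell U\les\tau^{1/6}L^2\Big(1+\frac\tau s\Big).\label{p2}
\end{gather}
\end{Lemma}

\begin{proof}
For both kinds, $M\le\tau^{4/3}L^4$, $\ell\le CLs$ and $\tau L^3\le Cs$. This bounds $M\ell/s^2$. For a storing droplet $Ls\les\ell$, so the first term of \eqref{p1} is
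\[
\les\frac{\tau^{4/3}L^3}s\big(\tau^{-5/3}L^{-8}\big)^{1/8}=\frac{\tau^{9/8}L^2}s.
\]
For a running droplet $L^4\le Cs$, and hence $L^{1+4\kappa}s\les\ell$. The same term is then
\[
\les\frac{\tau^3L^{3-4\kappa}}s\big(L^{-8-12\kappa}\big)^{\gamma-1}\le\frac{\tau^3L^2}s\,L^{9-8\gamma-6\kappa}=\frac{\tau^3L^2}s.
\]

If $V\ne0$, then $\ell\les\tau L^4$ for a storing droplet, and $\ell\les\tau L^{4+3\kappa}\le C\tau^4L^4$ for a running one. This is where we need $\kappa>0$, that is, $\gamma<\frac98$. The first bound in \eqref{p2} follows, and so does the bound on $\ell V\le\ell V^2$ needed in the third. Finally,
\[
\frac{\varsigma\ell^3}{s^2}\le\frac{M^{1/3}\ell^2}{s^2}\le C\tau^{4/9}L^3,\qquad
\frac{\varsigma\ell^2}s\le\frac{(M\ell)^{1/2}}s\le C\tau^{1/6}L^2\Big(\frac\tau s\Big)^{1/2}.\qedhere
\]
\end{proof}

For every $\iota\in(0,1)$, the profile satisfies $|\na^j\phi|\le C_{j,\iota}\phi^{1-\iota}$. Choose $\iota$ so small that $(M\ell^{-3})^\iota\le C\la$ for all droplets. Since $\hat\rho'\ge\frac12\hat\rho+\sigma_i$, we obtain $|\na^j\sigma_i|/\hat\rho'\le C\la\varsigma\ell^{-j}$. By \eqref{kin}, a time derivative costs a further factor $\les U/\ell$. The quotient rule then gives, on the supports of a family,
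\begin{equation}\label{w}
|\na^j\hat w|\les\varsigma U\ell^{-j}\quad(j\le2),\qquad |\del_t\na\hat w|\les\varsigma U^2\ell^{-2}.
\end{equation}

Each family therefore contributes $\les\varsigma\ell U^2$ to $\|\na\hat w\|_{L^2}^2+\|\del_t\na\hat w\|_{L^1}$. A generation has at most $CL^{-3}$ families, so the sum is $o(1)$ by \eqref{p2}. Since $(D_tw)\circ X=\del_t(\na X\hat w)$, Poincar\'e's inequality gives $\nw=o(1)$. Multiplying \eqref{p1} by $\ell\le CLs$ and summing gives $\|\rho'-\rho\|_{L^\gamma}=o(1)$. Also,
\begin{equation}\label{mass}
\sum_i\int\sigma_i(1+|v_i|)\,dy\les\tau .
\end{equation}
This proves \eqref{s1}.

We turn to the energy. Let $\cK=\sum_i\int\sigma_i|\na Xv_i|^2dy$. In the rest of the proof, $K$ denotes the contribution of our box until the boxes are summed. The storing droplets and the radial motions contribute $\les\tau^{2/3}$ to $\cK$. By \eqref{phase}, the running droplets on one line have $\sum M|\dot y_i|^2\le h^2L\theta_\q$. Thus \eqref{theta} gives
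\begin{equation}\label{Kup}
\cK\le(1+O(\ve))\,\theta_0|\q_0|+o(1).
\end{equation}

For the lower bound, let $\q$ be of generation $N$, and consider the part of a slot on which $\theta_\q$ is maximal. There $\Phi$ is linear, and the number of its periods tends to infinity with $\la$. On each line, the droplets with $|Y|\le\frac13$ form two trains with spacing $2L/n$, moving in opposite directions at speed $2L|\dot\Phi|$. As $\ell\les\tau L$, the droplets with $|Y|\le\frac14$ meet no other droplet, except during a fraction $o(1)$ of the time. Moreover $M\ell^{-3}\to\infty$, so an isolated droplet has $\sigma_i\ge\frac12\hat\rho'$ on a set carrying most of its mass. At these times $K$ is at least an absolute multiple of $\theta_\q|\q|$. By \eqref{theta},
\[
\sum_{\q\text{ of generation }N}|\q|\int\theta_\q\,dt=(1-2\ve)^{3N}|\q_0|\int\theta_0\,dt\ge\tfrac14a|I||\q_0|.
\]
Summing over the boxes proves \eqref{s2}.

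\subsection{The new residual}
Define $\tilde R$ by
\[
\tilde R\circ X=\theta_0\chi_{\q_0}\na XA_0\na X^\top/\det\na X.
\]
By \eqref{box}, $0\le\tilde R\le R$ and $\int\tr\tilde R\,dx\ge(1-O(\ve))\theta_0|\q_0|$.

Fix $t$ and a field $\varphi$ as in Lemma \ref{cost}. All bounds below are uniform in $\varphi$. Put $\hp=\na X^\top(\varphi\circ X)$. Then
\[
\na^s\hp=\na X^\top(\na^s\varphi\circ X)\na X+O(\ve)\le2\I .
\]
For a set $W$ and a cube $\q$ of generation $k$, define
\[
\omega(W)=\int_W(1+|\na^s\hp|)\,dy,\qquad \Lambda_\q=\int\chi_\q A_k:\na\hp\,dy,\qquad
\mathcal B=\sum_\q\theta_\q\,\omega(\q^\circ).
\]
A change of variables gives
\begin{equation}\label{root}
\int\tilde R:\na\varphi\,dx=\theta_0\Lambda_{\q_0}+O(\ve)\theta_0|\q_0|.
\end{equation}
From $\na^s\hp\le2\I$ we obtain $1+|\na^s\hp|\le11-\dv\hp$. Hence $\omega(\q_0)\le C$, and every symmetric field $B\ge\ve\mathbf 1_W\I$ satisfies
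\begin{equation}\label{buffer}
\int B:\na\hp\,dy\le4\int\tr B\,dy-\ve\,\omega(W).
\end{equation}

We call a quantity \emph{negligible} if its modulus is at most $o(1)(1+\mathcal B)$. We shall use repeatedly the following consequence of Lemma \ref{rigid}:
\begin{quote}
$(*)$ On a ball $W$ of radius comparable to $h$ about a droplet, $\hp$ differs from a rigid field by at most $Ch^{-2}\omega(4W)$. The same holds for $\varphi$ on $X(t,W)$.
\end{quote}
We estimate $\int(\cE'-\cE)\cdot\varphi\,dx$ in five steps.

\smallskip
1. \emph{The inertia.} The new density is a sum of phases, each satisfying its own continuity equation: the remaining fluid, which moves with velocity $u$, and the droplets. Let $\rho_i$ be the push-forward of $\sigma_i$ by $X$, and let $w_i\circ X=\na Xv_i$. The sum of the momentum fluxes of the phases exceeds $\rho'(u+w)\otimes(u+w)$ by
\[
R_1=\sum_i\rho_iw_i\otimes w_i-\rho'w\otimes w .
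\]
By the Cauchy--Schwarz inequality, $R_1\ge0$. Its contribution is therefore
\[
\int R_1:\na\varphi\,dx\le\int\tr R_1\,dx=\cK-K .
\]

A particle of a droplet follows the path $X(t,y(t))$, with $y=y_i+\ell z$ and $z$ fixed. Its acceleration is $\na X\ddot y+\na^2X(\dot y,\dot y)$, up to an error of at most $C(1+|\dot y|)$. By \eqref{box} and \eqref{mass}, the change of the inertial terms, tested with $\varphi$, is at most
\begin{equation}\label{inertia}
\sum_iM\ddot y_i\cdot\hp_\ell(y_i)+\sum_iM\ddot\ell\int\phi(z)\,z\cdot\hp(y_i+\ell z)\,dz+(1+O(\ve))\cK-K+o(1).
\end{equation}
Here $\hp_\ell=\phi_\ell*\hp$. Mollification preserves rigid fields and the inequality $\na^s\hp\le2\I$.

\smallskip
2. \emph{The pressure, the stress and the radial motion.} Consider the union of the supports of all $\sigma_i$ and $\sigma_i^0$ in a family. Since $n\ell_*\ll h$, each of its connected components has diameter at most $h$. On the image of a component, the forces $\na(\rho'^\gamma-\rho^\gamma)$ and $\del_i\del_j(a^{ij}w)$ annihilate rigid fields. So does each term in the second sum of \eqref{inertia}.

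The terms $f_1,f_2$ of Lemma \ref{response} contribute $o(1)$ in total, since the distance of $\varphi$ from the rigid fields is at most $d$. Apart from them, by \eqref{kin}, \eqref{w} and Lemma \ref{powers}, these forces have $L^1$ norm
\[
\les\frac M\ell(1+M\ell^{-3})^{\gamma-1}+\varsigma\ell U+\frac{M\ell}{s^2}\les\tau^{1/8}L^2\Big(1+\frac\tau s\Big).
\]
By $(*)$ and \eqref{anc}, the family contributes
\[
\les\tau^{1/8}\Big(1+\sum_{\q'\supsetneq\q}\theta_{\q'}\Big)\omega(\q).
\]
The descendants of $\q'$ in any one generation are disjoint subsets of $(\q')^\circ$. The sum over all families is therefore negligible.

\smallskip
3. \emph{The storing droplets.} For these droplets, $M\ddot y_i=(\theta_\q-\theta_\p)g_i$. Let $\mathcal I\hp$ be the trilinear interpolant of $\hp$. Then
\[
\sum_ig_i\cdot\hp_\ell(y_i)-\Lambda_\q=\int A_k\na\chi_\q\cdot(\hp-\mathcal I\hp)\,dy+\sum_ig_i\cdot\big(\hp_\ell(y_i)-\hp(z_i)\big).
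\]
Interpolation reproduces rigid fields. Each term of the last sum also vanishes on rigid fields, because $y_i-z_i$ is parallel to $g_i$. By $(*)$, the right-hand side is at most $C(h/L)\omega(\q)=C\la^{-4}\omega(\q)$ in modulus. Since $|\theta_\q-\theta_\p|\le C\la^3\theta_\p$, the storing droplets contribute
\[
\sum_{\q\ne\q_0}(\theta_\q-\theta_\p)\Lambda_\q
\]
to the first sum in \eqref{inertia}, up to a negligible error.

\smallskip
4. \emph{The running droplets.} Fix a line, and put $f(r)=\xi\cdot\hp_\ell(z+r\xi)$ for $|r|\le(\frac12-2\ve)L$. Then $f'\le2$, and the $\xi$-component of a rigid field is constant along the line. Applying $(*)$ on segments of length $h$ bounds the total variation:
\begin{equation}\label{var}
\sum_{\text{lines in }\q}\operatorname{Var}f\le Ch^{-2}\omega(\q^\circ).
\end{equation}
With $\alpha_i=\Phi+i/n$, the line contributes
\[
\frac{h^2\theta_\q}{4n}\sum_iY''(\alpha_i)f(LY(\alpha_i))+ML\ddot\Phi\sum_iY'(\alpha_i)f(LY(\alpha_i)).
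\]
Both sums vanish for constant $f$, since $n$ is even and $Y(\alpha+\frac12)=-Y(\alpha)$.

By \eqref{phase}, $nML|\ddot\Phi|\les\tau^{1/2}L^{-1}$, and $L^{-3}\les\theta_\p$ wherever $\ddot\Phi\ne0$. The second terms are thus negligible by \eqref{var}. In the first term, replacing the Riemann sum by the integral costs at most $Cn^{-1}h^2\theta_\q\operatorname{Var}f$, which is again negligible.

Next we replace $h^2f(r)$ by the integral of $\xi\cdot\hp$ over the corresponding square, translated by $r\xi$. This replacement is exact for rigid fields. By $(*)$, its total error in $\q$ is at most
\[
C\theta_\q\,\omega(\q^\circ)\sup_r\big|\{\alpha\in[0,1]:|LY(\alpha)-r|\le Ch\}\big|=o(1)\,\theta_\q\,\omega(\q^\circ).
\]
Finally, for every smooth $F$,
\[
\frac14\int_0^1Y''F(LY)\,d\alpha=-\int\varpi(r)F'(r)\,dr,\qquad
\varpi(r)=\frac14\sum_{LY(\alpha)=r}|Y'(\alpha)|,
\]
where the sum is over one period. Here $0\le\varpi\le1$, and $\varpi=1$ for $|r|\le(\frac12-3\ve)L$. Up to a negligible error, the running droplets of $\q$ therefore contribute
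\[
-\theta_\q\int\varpi_\q\,\xi\otimes\xi:\na\hp\,dy,\qquad\text{where}\quad 0\le\varpi_\q\le\mathbf 1_{\q^\circ},\quad\int\varpi_\q\ge(1-O(\ve))|\q|.
\]

\smallskip
5. \emph{Summation.} The main terms of \eqref{root} and of Steps 3--4 add up to $\sum_\q\theta_\q\int B_\q:\na\hp\,dy$, where, for $\q$ of generation $k$,
\[
B_\q=\begin{cases}\chi_\q A_k-\sum_{\q'\text{ child of }\q}\chi_{\q'}A_{k+1},&k<N,\\[1mm]
\chi_\q A_N-\varpi_\q\,\xi\otimes\xi,&k=N.\end{cases}
\]
In both cases $B_\q\ge\ve\mathbf 1_{\q^\circ}\I$ and $\int\tr B_\q=O(\ve)|\q|$. At most one $\theta_\q$ in each generation is nonzero. By \eqref{buffer} and \eqref{theta}, the sum is at most $O(\ve)\theta_0|\q_0|-\ve\mathcal B$. For large $\la$, the term $-\ve\mathcal B$ absorbs the negligible errors up to $o(1)$.

We now sum over the boxes, writing $\tilde R$ and $K$ for the totals. By \eqref{inertia} and \eqref{Kup},
\[
\int_\cO(\cE'-\cE-\dv\tilde R)\cdot\varphi\,dx\le\int_\cO\tr\tilde R\,dx-K+O(\ve)\max\tr R+o(1).
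\]
Choose $\ve$ small and then $\la$ large. Lemma \ref{cost} gives
\[
\cC(\cE'-\cE-\dv\tilde R)\le\int_\cO\tr\tilde R\,dx-K+\eta .
\]
On the other hand, $R-\tilde R\ge0$ implies
\[
\cC(\cE+\dv\tilde R)\le\int_\cO\tr(R-\tilde R)\,dx+d\,\|\cE+\dv R\|_{L^1}.
\]
Adding these two inequalities proves \eqref{s3}, and with it Proposition \ref{step}. \qed

\appendix
\section{Preliminaries}\label{app}

\begin{Lemma}[{\cite[Theorem 2.3]{Serre}}]\label{serre}
Let $B$ be a compactly supported Lipschitz field of symmetric nonnegative matrices on $\R^3$. Then $\int(\det B)^{1/2}dx\le C\|\dv B\|_{L^1}^{3/2}$, with an absolute constant $C$.
\end{Lemma}

\begin{Lemma}[{\cite[Theorem 10.28]{FN}}]\label{comm}
For $3<p<\infty$, $v\in H^1(\R^3)$ and $f\in L^p(\R^3)$,
\[
\|[v,\del_i\del_j\Delta^{-1}]f\|_{H^{1-3/p}}\le C\|v\|_{H^1}\|f\|_{L^p}.
\]
\end{Lemma}

\begin{Lemma}[{\cite[Lemma 3.8]{FN}}]\label{renorm}
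Let $(\rho_n,u_n)$ be renormalized solutions of \eqref{rho} in a bounded open subset of $\R^4$. Assume that $\rho_n\rightharpoonup\rho$ in $L^1$, that $(u_n,\na u_n)\rightharpoonup(u,\na u)$ in $L^2$, and that $\sup_k\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_{L^q}<\infty$ for some $q>2$. Then $(\rho,u)$ is a renormalized solution.
\end{Lemma}

\begin{Lemma}[{\cite[Lemma 1.3]{Win}}]\label{heat}
On a smooth bounded domain in $\R^3$, the Neumann heat semigroup satisfies, for $0<t\le T$,
\[
\|e^{t\Delta}f\|_{W^{1,4}}\le Ct^{-7/8}\|f\|_{L^2},\qquad \|e^{t\Delta}f\|_{W^{1,6/5}}\le Ct^{-3/4}\|f\|_{L^1}.
\]
\end{Lemma}

A \emph{rigid field} is an affine vector field with antisymmetric gradient.

\begin{Lemma}\label{rigid}
Let $\varphi$ be smooth, with $\na^s\varphi\le2\I$ on the ball $B_{2h}\subset\R^3$. There is a rigid field $\pi$ such that
\[
\sup_{B_h}|\varphi-\pi|\le Ch^{-2}\int_{B_{2h}}(1+|\na^s\varphi|)\,dx,
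\]
with an absolute constant $C$.
\end{Lemma}

\begin{proof}
Let the ball be centred at the origin. The Korn--Poincar\'e inequality in $L^1$ \cite[Chapter II]{Temam} gives a rigid $\pi$ with $\|\varphi-\pi\|_{L^1(B_{2h})}\le Ch\|\na^s\varphi\|_{L^1(B_{2h})}$. The field $v=2x-\varphi+\pi$ is monotone. Let $x\in B_h$ with $v(x)\ne0$. If $|x'-x|<h$ and $x'-x$ makes an angle of at most $60^\circ$ with $v(x)$, then
\[
\tfrac12|v(x)||x'-x|\le v(x)\cdot(x'-x)\le v(x')\cdot(x'-x).
\]
Hence $|v(x)|\le2|v(x')|$. Averaging over such $x'$ gives $|v(x)|\le Ch^{-3}\|v\|_{L^1(B_{2h})}$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMN} K. Bhandari, A. Majumdar, \v S. Ne\v casov\'a, Dissipative solutions to a Beris--Edwards type model for compressible active nematic liquid crystals, arXiv:2601.02051.

\bibitem{BCK} E. Bru\`e, M. Colombo, A. Kumar, Flexibility of two-dimensional Euler flows with integrable vorticity, arXiv:2408.07934.

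\bibitem{BV} T. Buckmaster, V. Vicol, Nonuniqueness of weak solutions to the Navier--Stokes equation, Ann. of Math. 189 (2019), 101--144.

\bibitem{CMWZ} G.-Q. Chen, A. Majumdar, D. Wang, R. Zhang, Global weak solutions for the compressible active liquid crystal system, SIAM J. Math. Anal. 50 (2018), 3632--3675; arXiv:1711.04925.

\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi, On admissibility criteria for weak solutions of the Euler equations, Arch. Ration. Mech. Anal. 195 (2010), 225--260.

\bibitem{FN} E. Feireisl, A. Novotn\'y, \emph{Singular Limits in Thermodynamics of Viscous Fluids}, Birkh\"auser, 2009.

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech. 3 (2001), 358--392.

\bibitem{GMCH} L. Giomi, L. Mahadevan, B. Chakraborty, M. F. Hagan, Banding, excitability and chaos in active nematic suspensions, Nonlinearity 25 (2012), 2245--2269.

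\bibitem{HPZ} G. Hong, H. Peng, C. Zhu, Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$, arXiv:2611.25843.

\bibitem{LMWW} Z. Liang, A. Majumdar, D. Wang, Y. Wang, Weak solutions to the equations of stationary compressible flows in active liquid crystals, arXiv:2205.00358.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LZ} Y. Liu, P. Zhang, Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations, arXiv:2611.27830.

\bibitem{Mar} M. C. Marchetti et al., Hydrodynamics of soft active matter, Rev. Mod. Phys. 85 (2013), 1143--1189.

\bibitem{NU} \emph{Non-uniqueness from the rest state for the compressible Navier--Stokes equations with classical viscosity}, preprint, arXiv:2612.10536.

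\bibitem{Serre} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{Temam} R. Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, 1985.

\bibitem{WXY} D. Wang, X. Xu, C. Yu, Global weak solution for a coupled compressible Navier--Stokes and $Q$-tensor system, Commun. Math. Sci. 13 (2015), 49--82.

\bibitem{Wie} E. Wiedemann, Existence of weak solutions for the incompressible Euler equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 727--730.

\bibitem{Win} M. Winkler, Aggregation vs. global diffusive behavior in the higher-dimensional Keller--Segel model, J. Differential Equations 248 (2010), 2889--2905.

\end{thebibliography}

\end{document}
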